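\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hy}{\mathbb H}
\newcommand{\Oc}{\mathbb O}
\newcommand{\ee}{\varepsilon}
\newcommand{\op}{\operatorname}
\newcommand{\dd}{\mathrm d}
\newcommand{\ext}[1]{{\textstyle\bigwedge^{#1}}}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ut}{U}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\newcommand{\Scomplex}{\op{S}_{\C}(\R^{2n})}
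\newcommand{\Squaternionic}{\op{S}_{\Hy}(\C^{2n})}
\newcommand{\Grass}[2]{\op{Gr}_{#1}(\R^{#2})}

\title[Distinguishing symmetric spaces by the first eigenspace]{Spectrally distinguishing symmetric spaces by their first eigenspace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Each of the symmetric spaces $\SO(2n)/\Ut(n)$, $\SU(2n)/\Sp(n)$, $\Grass27$ and $\Grass38$ admits a transitive action of a smaller group $G$, namely $\SO(2n-1)$, $\SU(2n-1)$, $\op G_2$ and $\Spin(7)$ respectively.
Lauret and Rodr\'iguez proved that a $G$-invariant metric isospectral to a symmetric metric is isometric to it.
We give a short proof of this theorem for all four cases.
A dimension count shows that the two metrics have the same first eigenfunctions, and the inequality of arithmetic and geometric means then shows that they are equal.
No eigenvalue of a non-symmetric metric is computed.
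\end{abstract}

\maketitle

\section{Introduction}

Let $\Delta_g$ be the non-negative Laplace-Beltrami operator of a compact connected Riemannian manifold $(M,g)$, and let $\lambda_1(M,g)$ be its smallest positive eigenvalue.
Two metrics are \emph{isospectral} when their operators have the same eigenvalues, counted with multiplicity.
Isospectral metrics need not be isometric.
One hopes, however, that the spectrum recognizes a symmetric metric, at least among homogeneous ones.
This leads to the following problem, posed in \cite{LR1,LR2}.

\begin{question}
Let $(M,g_0)$ be a non-flat compact irreducible symmetric space.
Must a homogeneous metric on $M$ that is isospectral to $g_0$ be isometric to $g_0$?
\end{question}

Bettiol, Lauret and Piccione~\cite{BLP} answered it affirmatively in rank one.
For a compact simple Lie group, Gordon, Schueth and Sutton~\cite{GSS} showed that no other left-invariant metric close to a bi-invariant one is isospectral to it.
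Lauret~\cite{La} removed the closeness assumption for $\Sp(n)$.

In higher rank and outside the group case, the known non-symmetric homogeneous metrics live on the following spaces (see \cite{On,Ke}), where $n\geq2$ and the Grassmannians are oriented:
\begin{equation}\label{eq:spaces}
\begin{aligned}
\Scomplex&=\frac{\SO(2n)}{\Ut(n)}=\frac{\SO(2n-1)}{\Ut(n-1)},\quad&
\Grass27&=\frac{\SO(7)}{\SO(2)\times\SO(5)}=\frac{\op G_2}{\Ut(2)},\\
\Squaternionic&=\frac{\SU(2n)}{\Sp(n)}=\frac{\SU(2n-1)}{\Sp(n-1)},&
\Grass38&=\frac{\SO(8)}{\SO(3)\times\SO(5)}=\frac{\Spin(7)}{\SO(4)}.
\end{aligned}
\end{equation}
We write $\bar G/\bar K$ for the first quotient and $G/H$ for the second, so that $G\subset\bar G$.
As in \cite{LR1,LR2}, the \emph{symmetric metrics} are the $\bar G$-invariant ones.
Our purpose is to give a simple proof of \cite[Thm.~1.2]{LR2}.

\begin{theorem}[Lauret and Rodr\'iguez]\label{thm:main}
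On each space $M=G/H$ in \eqref{eq:spaces}, a $G$-invariant metric isospectral to a symmetric metric $g_0$ is isometric to $g_0$.
\end{theorem}

The original proof occupies two articles.
For $\Scomplex$ and $\Squaternionic$, it rests on a formula for $\lambda_1$ of every $G$-invariant metric, derived from branching laws in \cite{LR1}.
For each Grassmannian, two eigenvalues are computed in \cite{LR2} as functions of the metric, using explicit root vectors and representation matrices, and a polynomial system is then solved.
These formulas have other applications, such as the instability of Einstein metrics, which we do not recover.
They are not needed for Theorem~\ref{thm:main}, nor is a description of the $G$-invariant metrics.
We prove the following stronger statement without them.

\begin{theorem}\label{thm:inequality}
Let $M=G/H$ be a space in \eqref{eq:spaces} and let $d=\dim M$.
Let $g_0$ be a symmetric metric and $g$ a $G$-invariant metric on $M$.
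If $\lambda_1(M,g)$ and $\lambda_1(M,g_0)$ have the same multiplicity, then
\begin{equation}\label{eq:inequality}
\lambda_1(M,g)\vol(M,g)^{2/d}\geq\lambda_1(M,g_0)\vol(M,g_0)^{2/d},
\end{equation}
with equality only if $g$ is a constant multiple of $g_0$.
\end{theorem}

Theorem~\ref{thm:main} follows at once.
If $g$ is isospectral to $g_0$, the two metrics have the same first eigenvalue with the same multiplicity, and the same volume by Weyl's law.
So equality holds in \eqref{eq:inequality}, and $g$ is a multiple of $g_0$ of the same volume.
Hence $g=g_0$.

The proof of Theorem~\ref{thm:inequality} has two steps.
Any metric that shares an eigenspace with $g_0$ satisfies an inequality like \eqref{eq:inequality} (Lemma~\ref{lem:volume}).
Then, case by case, the multiplicity leaves only one possibility for the first eigenspace of $g$ (Sections~\ref{sec:complex}--\ref{sec:Gr38}).

The closest earlier argument is Lauret's proof for $\Sp(n)$ in \cite[\S3]{La}.
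It combines a dimension count with the trace inequality of Gordon, Schueth and Sutton \cite[Prop.~3.1]{GSS}, and our plan is the same.
Lemma~\ref{lem:volume} is a pointwise counterpart of that inequality for isotropy irreducible spaces, based on an observation of Takahashi~\cite{Ta}.
The counts for the multiplicities $21$ and $56$ already appear in \cite{LR2}, where they select the eigenvalues to be computed.
What we add is that this plan works for all the spaces in \eqref{eq:spaces}, once Courant's nodal domain theorem is used to discard one extra solution of the count.

\section{Preliminaries}

Throughout, $M=\bar G/\bar K=G/H$ is a space in \eqref{eq:spaces}, $d$ is its dimension, and $g_0$ is a symmetric metric on it.

\subsection{Metrics sharing an eigenspace}

The next lemma uses only that $\bar K$ acts irreducibly on the tangent space.

\begin{lemma}\label{lem:volume}
Let $E$ be the eigenspace of $\Delta_{g_0}$ for an eigenvalue $\lambda>0$.
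Let $g$ be any Riemannian metric on $M$ such that $\Delta_g$ acts on $E$ by a scalar $\mu$.
Then
\[
\mu\vol(M,g)^{2/d}\geq\lambda\vol(M,g_0)^{2/d},
\]
with equality only if $g$ is a constant multiple of $g_0$.
\end{lemma}

\begin{proof}
Take a basis $\{f_i\}$ of $E$ consisting of real functions and orthonormal in $L^2(M,g_0)$.
The sums $\sum_i f_i^2$ and $\sum_i\dd f_i\otimes\dd f_i$ do not depend on this choice, so they are $\bar G$-invariant.
By transitivity and isotropy irreducibility, there are constants $a>0$ and $b$ with
\[
\sum_i f_i^2=a,\qquad \sum_i\dd f_i\otimes\dd f_i=b\,g_0.
\]
Applying $\frac12\Delta_g$ to the first identity gives
\[
0=\sum_i\big(f_i\,\Delta_gf_i-|\dd f_i|_g^2\big)=\mu a-b\tr_g g_0.
\]
The same computation for $g_0$ gives $\lambda a=bd$.
Therefore $\tr_g g_0=d\mu/\lambda$ everywhere.

Let $\sigma_1,\dots,\sigma_d>0$ be the eigenvalues of $g_0$ with respect to $g$ at a point.
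Their arithmetic mean is $\mu/\lambda$, so the Riemannian measures satisfy
\[
\dd v_{g_0}=(\sigma_1\cdots\sigma_d)^{1/2}\,\dd v_g\leq(\mu/\lambda)^{d/2}\,\dd v_g.
\]
Integration gives the inequality.
Equality forces $\sigma_1=\dots=\sigma_d=\mu/\lambda$ at every point, that is, $g_0=(\mu/\lambda)\,g$.
\end{proof}

\subsection{The multiplicity for the symmetric metric}

Let $N$ be the multiplicity of $\lambda_1(M,g_0)$.
Its value is classical (cf.\ \cite{Ur}), and we recall how it is found.
By the Cartan--Helgason theorem, $L^2(M)$ is a multiplicity-free sum of irreducible $\bar G$-modules.
Their highest weights are the non-negative integer combinations of the generators in Table~\ref{table}, written in the usual coordinates (see \cite[Tabelle~1]{Kr} or \cite[\S12.3.3]{GW}).
Up to a common positive factor, $\Delta_{g_0}$ acts on the module of highest weight $\Lambda$ by $c(\Lambda)=\langle\Lambda,\Lambda+2\rho\rangle$, where $\rho$ is half the sum of the positive roots.
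Since $c(\Lambda+\Lambda')\geq c(\Lambda)+c(\Lambda')$ for dominant weights, the first eigenspace comes exactly from the generators with the least value of $c$.
This gives the last two columns of the table.

\begin{table}[ht]
\caption{The first eigenspace of $g_0$. In the first two rows, $n\geq3$ and $p\geq2$ is even.}\label{table}
\footnotesize
\renewcommand{\arraystretch}{1.5}
$\begin{array}{ccccc}
M&\text{generators}&c&\text{first eigenspace}&N\\ \hline
\Scomplex&\ee_1+\dots+\ee_p,\ p\leq n&p(2n-p)&\ext2\C^{2n}&n(2n-1)\\
\Squaternionic&\ee_1+\dots+\ee_p,\ p\leq 2n-2&\frac{2n+1}{2n}\,p(2n-p)&\ext2\C^{2n}\oplus(\ext2\C^{2n})^*&2n(2n-1)\\
\Grass27&\ee_1+\ee_2,\ \ 2\ee_1&10,\ 14&\ext2\C^7&21\\
\Grass38&\ee_1+\ee_2+\ee_3,\ \ 2\ee_1,\ \ 2\ee_1+2\ee_2&15,\ 16,\ 28&\ext3\C^8&56
\end{array}$
\end{table}

\subsection{The first eigenspace of an invariant metric}

For a $G$-invariant metric $g$, let $E_g\subset C^\infty(M,\C)$ be the eigenspace of $\lambda_1(M,g)$.
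We call $g$ \emph{admissible} if $\dim E_g=N$.
These are the metrics in Theorem~\ref{thm:inequality}, and $g_0$ is one of them.

The space $E_g$ is a $G$-module.
It is self-dual because it is closed under complex conjugation.
It has no trivial summand because $G$-invariant functions are constant.
By Frobenius reciprocity, an irreducible $G$-module $V$ occurs exactly $\dim V^H=\dim(V^*)^H$ times in $C^\infty(M,\C)$, hence at most that many times in $E_g$.

\begin{proposition}\label{prop:criterion}
Let $V_1,\dots,V_s$ be irreducible $G$-modules with $\dim V_i^H\leq1$.
If $E_g\simeq V_1\oplus\dots\oplus V_s$ for every admissible $g$, then Theorem~\ref{thm:inequality} holds for $M$.
\end{proposition}

\begin{proof}
Each $V_i$ has only one copy in $C^\infty(M,\C)$, and $E_g$ must be the sum of these copies.
Thus $E_g=E_{g_0}$ for every admissible $g$, and Lemma~\ref{lem:volume} applies with $\lambda=\lambda_1(M,g_0)$ and $\mu=\lambda_1(M,g)$.
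\end{proof}

We denote by $\omega_1,\omega_2,\dots$ the fundamental weights of $G$ in Bourbaki's order, and by $V_\Lambda$ the irreducible $G$-module of highest weight $\Lambda$.
All dimensions below are values of Weyl's formula
\[
\dim V_\Lambda=\prod_{\alpha>0}\frac{\langle\Lambda+\rho,\alpha\rangle}{\langle\rho,\alpha\rangle},
\]
where the roots and $\rho$ are now those of $G$.
We say that $\Lambda$ \emph{lies above} $\Lambda'$ if $\Lambda-\Lambda'$ is dominant.
In that case the formula shows that $\dim V_\Lambda\geq\dim V_{\Lambda'}$.

\begin{remark}
For $n=2$, the two families are the spheres $S^2=\SO(3)/\Ut(1)$ and $S^5=\SU(3)/\SU(2)$, with $N=3$ and $N=6$.
The only self-dual $G$-module of dimension $N$ without trivial summands is $\C^3$ in the first case and $\C^3\oplus(\C^3)^*$ in the second.
In both cases $(\C^3)^H$ is a line, so Proposition~\ref{prop:criterion} applies.
From now on we assume $n\geq3$ and put $m=2n-1$, an odd number at least $5$.
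\end{remark}

\section{The case \texorpdfstring{$\Scomplex$}{of complex structures}}\label{sec:complex}

Here $G=\SO(m)$, $H=\Ut(n-1)$ and $N=\binom{m+1}2$.

\subsection{Small representations for \texorpdfstring{$\Scomplex$}{complex structures}}

\begin{lemma}\label{lem:SO}
The non-trivial irreducible $G$-modules of dimension at most $N$ are $\C^m$, $\ext2\C^m$ and the traceless symmetric square, which has dimension $N-1$.
In each of the first two, the $H$-fixed vectors form a line.
\end{lemma}

\begin{proof}
The highest weights of $G$ are generated by $\eta_j=\ee_1+\dots+\ee_j$ for $1\leq j\leq n-1$, and $V_{\eta_j}=\ext j\C^m$.
The three modules in the statement correspond to $\eta_1$, $\eta_2$ and $2\eta_1$.
Every other non-zero highest weight lies above $3\eta_1$, $\eta_1+\eta_2$, $2\eta_2$, or some $\eta_j$ with $j\geq3$.
The corresponding dimensions are
\[
\frac{m(m-1)(m+4)}6,\qquad\frac{m(m^2-4)}3,\qquad\frac{m(m+1)(m+2)(m-3)}{12},\qquad\binom mj\geq\binom m3.
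\]
All of them exceed $N$, since $m\geq5$ and the last case occurs only for $m\geq7$.

As an $H$-module, $\C^m=\C\oplus U\oplus U^*$, where $U$ is the standard module of $\Ut(n-1)$.
The subspace fixed by the center of $H$ is $\C$ in $\C^m$, and $U\otimes U^*$ in $\ext2\C^m$.
By Schur's lemma, $(U\otimes U^*)^H$ is a line.
\end{proof}

\subsection{Spectral uniqueness for \texorpdfstring{$\Scomplex$}{complex structures}}

\begin{proof}[Proof of Theorem~\ref{thm:inequality} for $\Scomplex$]
Let $g$ be admissible.
The traceless symmetric square cannot occur in $E_g$, since its complement would be one-dimensional, hence trivial.
By Lemma~\ref{lem:SO}, $E_g$ embeds in $\C^m\oplus\ext2\C^m$, which has dimension $N$.
So the two modules are equivalent, and Proposition~\ref{prop:criterion} applies.
\end{proof}

\section{The case \texorpdfstring{$\Squaternionic$}{of quaternionic structures}}

Here $G=\SU(m)$, $H=\Sp(n-1)$ and $N=m(m+1)$.

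\subsection{Small representations for \texorpdfstring{$\Squaternionic$}{quaternionic structures}}

\begin{lemma}\label{lem:SU}
A self-dual $G$-module of dimension at most $N$ without trivial summands is a sum of copies of the adjoint module and of modules $V\oplus V^*$, where $V$ is $\C^m$, $\ext2\C^m$ or $\Sym^2\C^m$.
For these three choices of $V$, one has $\dim V^H=1$.
\end{lemma}

\begin{proof}
Consider a non-zero dominant weight other than $2\omega_1$, $2\omega_{m-1}$, $\omega_1+\omega_{m-1}$ and the fundamental weights.
Up to duality, it lies above $3\omega_1$, $2\omega_1+\omega_{m-1}$, or some $\omega_i+\omega_j$ with $i\leq j$ and $2\leq j\leq m-2$.
The corresponding dimensions are
\[
\binom{m+2}3,\qquad\frac{m(m-1)(m+2)}2,\qquad\frac{j-i+1}{m+1}\binom{m+1}i\cdot\binom{m+1}{j+1}.
\]
The first two exceed $N$ because $m\geq5$.
In the third, the factor to the right of the dot is at least $\binom{m+1}2=N/2$, and is larger if $j=2$.
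The factor to the left equals $j$ if $i=1$, and is at least $m/2>2$ if $i\geq2$.
So the third dimension also exceeds $N$.

This leaves the adjoint module, $\Sym^2\C^m$ and its dual, and the exterior powers $\ext j\C^m$.
Since $m$ is odd, only the adjoint module is self-dual, so the others occur in dual pairs.
If $3\leq j\leq m-3$, then $m\geq7$ and the pair has dimension $2\binom mj\geq2\binom m3>N$.
This proves the first claim.

As an $H$-module, $\C^m=\C\oplus U$, where $U$ is the standard module of $\Sp(n-1)$.
Thus $\ext2\C^m=U\oplus\ext2U$ and $\Sym^2\C^m=\C\oplus U\oplus\Sym^2U$.
The second claim follows, because $U$ is irreducible and its invariant bilinear form is skew-symmetric.
\end{proof}

\subsection{Spectral uniqueness for \texorpdfstring{$\Squaternionic$}{quaternionic structures}}

\begin{proof}[Proof of Theorem~\ref{thm:inequality} for $\Squaternionic$]
Let $g$ be admissible.
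The four possible summands in Lemma~\ref{lem:SU} have dimensions $m^2-1$, $2m$, $m(m-1)$ and $N$.
The adjoint module cannot occur in $E_g$, since its complement would have dimension $m+1$, which is less than each of these numbers.
The other three summands occur at most once.
Hence $E_g\simeq W\oplus W^*$, with
\[
W=\C^m\oplus\ext2\C^m\qquad\text{or}\qquad W=\Sym^2\C^m.
\]
By Proposition~\ref{prop:criterion}, it suffices to exclude the second possibility.

Let $e\in\C^m$ be a unit vector fixed by $H$.
The formula $z(xH)=xe$ defines an equivariant map $z=(z_1,\dots,z_m)$ from $M$ onto the unit sphere of $\C^m$.
The functions $z_iz_j$ span the unique copy of $(\Sym^2\C^m)^*$ in $C^\infty(M,\C)$.
So if $W=\Sym^2\C^m$, then $z_1^2\in E_g$, and
\[
f=\op{Im}(z_1^2)=2\op{Re}(z_1)\op{Im}(z_1)
\]
is a real eigenfunction for $\lambda_1(M,g)$.
The set $\{f\neq0\}$ is the disjoint union of four non-empty open sets, namely the preimages under $z_1$ of the open quadrants of $\C$.
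This contradicts Courant's theorem \cite[\S I.5]{Ch}, by which $\{f\neq0\}$ has at most two components for any real eigenfunction $f$ of the smallest positive eigenvalue.
\end{proof}

\section{The case \texorpdfstring{$\Grass27$}{Gr(2,7)}}

Here $G=\op G_2$, $H=\Ut(2)$ and $N=21$.

\subsection{Small representations for \texorpdfstring{$\Grass27$}{Gr(2,7)}}

\begin{lemma}\label{lem:G2}
The non-trivial irreducible $G$-modules of dimension at most $21$ are $V_{\omega_1}$ and $V_{\omega_2}$, of dimensions $7$ and $14$.
Both satisfy $\dim V^H\leq1$.
\end{lemma}

\begin{proof}
Any other non-zero dominant weight lies above $2\omega_1$, $\omega_1+\omega_2$ or $2\omega_2$, which give dimensions $27$, $64$ and $77$.

Since $H$ has rank two, it contains a maximal torus of $G$, so $H$-fixed vectors have weight zero.
The zero weight space of $V_{\omega_1}$ is a line.
The module $V_{\omega_2}$ is the adjoint one, and its zero weight space lies in the complexified Lie algebra of $H$.
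Its $H$-fixed vectors therefore lie in the center of that algebra, which is a line.
\end{proof}

\subsection{Spectral uniqueness for \texorpdfstring{$\Grass27$}{Gr(2,7)}}

\begin{proof}[Proof of Theorem~\ref{thm:inequality} for $\Grass27$]
If $g$ is admissible, Lemma~\ref{lem:G2} shows that $E_g$ embeds in $V_{\omega_1}\oplus V_{\omega_2}$, which has dimension $21$.
So the two modules are equivalent, and Proposition~\ref{prop:criterion} applies.
\end{proof}

\section{The case \texorpdfstring{$\Grass38$}{Gr(3,8)}}\label{sec:Gr38}

Here $G=\Spin(7)$ acts on the octonions $\Oc=\R^8$ by the spin representation, and $N=56$.
The stabilizer of $1$ is $\op G_2$, and the vector representation of $G$ restricts to the action of $\op G_2$ on $\op{Im}\Oc$.
The group $H=\SO(4)$ is the stabilizer in $\op G_2$ of the three-plane $\op{Im}\Hy$ (see \cite[\S6]{Ke} and \cite[\S IV.1]{HL}).
The splitting $\Oc=\R\oplus\op{Im}\Hy\oplus\Hy^\perp$ gives
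\begin{equation}\label{eq:restriction}
V_{\omega_1}|_H=U_3\oplus U_4,\qquad V_{\omega_3}|_H=\C\oplus U_3\oplus U_4,
\end{equation}
where $U_3$ and $U_4$ are irreducible $H$-modules of dimensions $3$ and $4$, each with an invariant symmetric bilinear form.

\subsection{Small representations for \texorpdfstring{$\Grass38$}{Gr(3,8)}}

\begin{lemma}\label{lem:Spin}
A non-trivial irreducible $G$-module $V$ with $\dim V\leq56$ and $V^H\neq0$ is one of $V_{\omega_3}$, $V_{2\omega_1}$, $V_{2\omega_3}$, $V_{\omega_1+\omega_3}$, of dimensions $8$, $27$, $35$, $48$.
The first and the last satisfy $\dim V^H=1$.
\end{lemma}

\begin{proof}
Apart from these four weights, $\omega_1$ and $\omega_2$, every non-zero dominant weight lies above one of the following:
\[
\begin{array}{c|ccccccc}
\Lambda&\omega_1+\omega_2&2\omega_2&\omega_2+\omega_3&3\omega_1&2\omega_1+\omega_3&\omega_1+2\omega_3&3\omega_3\\ \hline
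\dim V_\Lambda&105&168&112&77&168&189&112
\end{array}
\]
By \eqref{eq:restriction}, $V_{\omega_1}^H=0$ and $\dim V_{\omega_3}^H=1$.
By Schur's lemma, every $H$-invariant bilinear form on $U_3\oplus U_4$ is symmetric, so $V_{\omega_2}=\ext2V_{\omega_1}$ has no non-zero $H$-fixed vector.
Schur's lemma also gives $\dim(V_{\omega_1}\otimes V_{\omega_3})^H=2$.
Since $V_{\omega_1}\otimes V_{\omega_3}\simeq V_{\omega_3}\oplus V_{\omega_1+\omega_3}$, we get $\dim V_{\omega_1+\omega_3}^H=1$.
\end{proof}

\subsection{Spectral uniqueness for \texorpdfstring{$\Grass38$}{Gr(3,8)}}

\begin{proof}[Proof of Theorem~\ref{thm:inequality} for $\Grass38$]
Let $g$ be admissible.
By Lemma~\ref{lem:Spin}, the multiplicities of the four modules in $E_g$ satisfy
\[
56=8a_1+27a_2+35a_3+48a_4,\qquad a_1,a_4\leq1.
\]
Reducing modulo $8$ shows that $8$ divides $a_2+a_3$.
Since $a_2+a_3\leq2$, we get $a_2=a_3=0$, and then $a_1=a_4=1$.
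Thus $E_g\simeq V_{\omega_3}\oplus V_{\omega_1+\omega_3}$, and Proposition~\ref{prop:criterion} applies.
\end{proof}

This completes the proof of Theorem~\ref{thm:inequality}, and hence of Theorem~\ref{thm:main}.

\end{document}
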